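\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\Pp}{\mathbf P}
\newcommand{\T}{\mathbf T}
\newcommand{\G}{\mathbf G}
\newcommand{\dd}{\mathbf d}
\newcommand{\td}{\tilde d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{The top eigenvalue of random trees and graphs with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor $1+o(1)$, the top adjacency eigenvalue $\lambda_1$ of a uniformly random tree with any prescribed degrees whose maximum $\Delta$ tends to infinity. It is the largest eigenvalue of a tree that fits within an explicit budget. For a uniformly random simple graph with degrees $(d_v)$ and $\Delta^2=o(\sum d_v)$, it is the maximum of an analogous quantity and the root of one scalar equation. No regularity of the degrees is assumed.

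For critical Bienaym\'e trees, the ratio $\lambda_1/\sqrt\Delta$ can converge to any number in $[1,2]$. The estimate $\lambda_1=\sqrt\Delta+o(1)$, known for uniform labelled trees, holds for regular offspring tails $\exp(-k^{\gamma+o(1)})$ with $\gamma<3$. For tails $\exp(-ak^3)$ it fails, and the difference tends to $1/3$.

The proofs combine a pruning procedure for trees with a bound on $\lambda_1$ that involves only self-avoiding cycles.
\end{abstract}
\maketitle

\section{\bf Introduction}

For a finite graph $G$, let $\lambda_1(G)$ be the top eigenvalue of its adjacency matrix. A tree with maximum degree $\Delta$ has $\sqrt\Delta\le\lambda_1\le2\sqrt\Delta$. Addario-Berry, Lugosi and Oliveira \cite{ALO} proved that a uniformly random labelled tree lies within $o(1)$ of the bottom of this range. They left open the problem of treating many models of random trees at once. We find the first-order behaviour of $\lambda_1$ for arbitrary degree sequences, both for trees and for sparse graphs, and we locate the point at which their additive estimate breaks down.

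Given positive integers $\dd=(d_1,\dots,d_n)$, put
\[
\Delta=\max_v d_v,\qquad m=\sum_v d_v,\qquad \td=\frac1m\sum_v d_v^2,\qquad n_x=\#\{v:d_v\ge x\}.
\]
Limits are taken along an arbitrary sequence of degree sequences with $\Delta\to\infty$. For $1\le N\le n$, let $\phi(x)=\max\{0,\log(N/n_x)\}\in[0,\infty]$. Call a finite tree $S$ \emph{affordable} if
\[
\sum_{v\in S}\phi(\deg_S v)\le\log N,
\]
and define
\[
\Lambda_N=\sup\{\lambda_1(S): S\text{ is affordable}\}.
\]
Informally, $S$ is affordable if a crude first-moment count, with all combinatorial factors dropped, predicts at least one copy of it. The star with $\Delta$ leaves is affordable, so $\sqrt\Delta\le\Lambda_N\le2\sqrt\Delta$.

\begin{thm}\label{thm:tree}
Suppose that $m=2n-2$, and let $\T_\dd$ be a uniformly random tree with degrees $\dd$. Then $\lambda_1(\T_\dd)/\Lambda_n\to1$ in probability.
\end{thm}

In a graph, the cycles provide a second way to create a large eigenvalue. Let $\lambda_*$ be the unique solution in $(\sqrt\Delta,\infty)$ of
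\begin{equation}\label{eq:star}
\Theta(\lambda):=\frac1m\sum_v\frac{d_v^2\,\lambda}{\lambda^2-d_v}=1 .
\end{equation}

\begin{thm}\label{thm:graph}
Suppose that $\dd$ is graphical and $\Delta^2=o(m)$, and let $\G_\dd$ be a uniformly random simple graph with degrees $\dd$. Then
\[
\frac{\lambda_1(\G_\dd)}{\max\{\Lambda_{m/\Delta},\lambda_*\}}\to1\quad\text{in probability.}
\]
\end{thm}

By conditioning, Theorem~\ref{thm:graph} applies to any model that is uniform given its degrees, such as $G(n,p)$ or the generalized random graph. Since $\td/\lambda\le\Theta(\lambda)\le\td\lambda/(\lambda^2-\Delta)$, we have
\[
\max\{\sqrt\Delta,\td\}\le\lambda_*\le\tfrac12\Big(\td+\sqrt{\td^2+4\Delta}\Big).
\]
When $\Delta\log\Delta\gg\log m$, the two theorems reduce to $\lambda_1(\T_\dd)\sim\sqrt\Delta$ and $\lambda_1(\G_\dd)\sim\lambda_*$ (see the end of Section~\ref{sec:prune}). In that range the familiar prediction $\max\{\sqrt\Delta,\td\}$ is therefore too small by at most the golden ratio. This factor is attained when $\Delta\sim n^{1/3}$, about $n^{1/2}$ vertices have degree $\Delta$, and the others are leaves.

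We next turn to Bienaym\'e (or Galton--Watson) trees. Let the offspring variable $\xi$ have mean one, finite variance and unbounded support, and put
\[
\psi(x)=-\log\Pp\{\xi\ge x\}.
\]
Let $\T_n$ be the tree conditioned to have $n$ vertices, for those $n$ for which this is possible, and let $\Delta_n$ be its maximum degree. For $q\in[0,1]$, let $J_q$ be the Jacobi matrix on $\ell^2(\mathbb N)$ with zero diagonal and off-diagonal entries $1,q^{1/2},q,q^{3/2},\dots$.

\begin{thm}\label{thm:ratio}
Suppose that there is $\beta\in[0,\infty]$ such that, for every $u>1$,
\[
\frac{\log\psi(ux)-\log\psi(x)}{\log x}\to\beta\log u\qquad(x\to\infty).
\]
Then $\lambda_1(\T_n)/\sqrt{\Delta_n}\to\|J_q\|$ in probability, where $q=e^{-1/\beta}$.
\end{thm}

The norm $\|J_q\|$ increases continuously from $1$ at $q=0$ to $2$ at $q=1$. Intermediate values arise for $\psi(x)\asymp\exp(\frac\beta2\log^2x)$. For $q<1$, expanding $\det(I-\sqrt zJ_q)$ over matchings of the half-line shows that $\|J_q\|^{-2}$ is the least positive zero of the Rogers--Ramanujan series
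\[
\sum_{k\ge0}\frac{q^{k(k-1)}(-z)^k}{(1-q)\cdots(1-q^k)}.
\]
On the additive scale, the transition occurs at much heavier tails.

\begin{thm}\label{thm:add}
Suppose that $k\,(\psi(k+1)-\psi(k))/\psi(k)\to\gamma\in[0,\infty)$ as $k\to\infty$.
\begin{enumerate}
\item[(i)] If $\gamma<3$, then $\lambda_1(\T_n)-\sqrt{\Delta_n}\to0$ in probability.
\item[(ii)] If $\gamma\ge3$ and $\psi(k)\sim ak^\gamma$ for some $a>0$, then
\[
\frac{\lambda_1(\T_n)-\sqrt{\Delta_n}}{\Delta_n^{(\gamma-3)/(2\gamma-2)}}\to\frac{\gamma-1}{2\gamma}\quad\text{in probability.}
\]
In particular, for $\gamma=3$ the difference tends to $1/3$, whatever the value of $a$.
\end{enumerate}
\end{thm}

Part (i) covers uniform labelled trees (Poisson offspring), uniform plane trees (geometric offspring), stretched exponential tails and power laws of finite variance. It rests on a deterministic criterion, Proposition~\ref{prop:isolated}, which makes precise the suggestion in \cite{ALO} that vertices of high degree should be few and well separated. All our limits are in probability. We do not recover the rates or the convergence in mean that \cite{ALO} obtains in the Poisson case.

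\subsection{Related work}
Bhamidi, Evans and Sen \cite{BES} studied the spectra of many random trees, including the top eigenvalues of preferential attachment trees. The closest predecessor of Theorems~\ref{thm:tree}, \ref{thm:ratio} and~\ref{thm:add} is \cite{ALO}.

For $G(n,p)$, Krivelevich and Sudakov \cite{KS} showed that $\lambda_1\sim\max\{\sqrt\Delta,np\}$. Much finer results on the spectral edge appear in \cite{ADK,HM}, and inhomogeneous extensions in \cite{BBK}. For graphs with given expected degrees, Chung, Lu and Vu \cite{CLV} proved that $\lambda_1\sim\td$ if $\td>\sqrt\Delta\log n$, and that $\lambda_1\sim\sqrt\Delta$ if $\sqrt\Delta>\td\log^2n$. They also observed that the maximum of the two is not the answer in general. Theorem~\ref{thm:graph} gives the general answer for prescribed degrees. Nadakuditi and Newman \cite{NN} derived equations related to \eqref{eq:star}, non-rigorously and for large expected degrees.

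More recently, Dionigi, Garlaschelli, Hazra and den Hollander \cite{DGHH} treated $\G_\dd$ when all degrees are large and comparable. Buc-d'Alch\'e and Knowles \cite{BK} analysed edge eigenvalues and eigenvectors of generalized random graphs with small $\td$ and $\Delta\gg\log n/\log\log n$. To our knowledge, no earlier theorem covers all degree sequences with $\td\asymp\sqrt\Delta$, or the random models in which $\Lambda_N$ exceeds $\sqrt\Delta$ by a constant factor.

\subsection{Proof overview}
There are too many subtrees for a direct union bound. We show that any tree whose eigenvalue is well above $\sqrt\Delta$ can be pruned, at little spectral cost, to one in which children come in blocks of size proportional to $\Delta$. Such trees have bounded entropy per non-leaf vertex, while the cost of each such vertex diverges. Removing one more block at the root creates enough slack for both a union bound and a greedy embedding. This proves Theorem~\ref{thm:tree}.

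For graphs we use the classical self-avoiding expansion of the resolvent, familiar from localization theory \cite{AAT}. Let $A_U$ be the adjacency matrix induced on a vertex set $U$. If $\lambda-A_U$ is positive definite, then $R^U=(\lambda-A_U)^{-1}$ has nonnegative entries, and
\begin{equation}\label{eq:saw}
\frac1{R^U_{vv}}=\lambda-\sum_{u,u'\sim v}R^{U\setminus\{v\}}_{uu'},\qquad
R^U_{uv}=\sum_{u=v_1,\dots,v_\ell=v}\ \prod_{i=1}^{\ell}R^{U\setminus\{v_1,\dots,v_{i-1}\}}_{v_iv_i}.
\end{equation}
The first sum is over neighbours in $U$, and the second is over paths in $U$. Paths and cycles are always self-avoiding. For positive weights $g$ on the vertices, let $\cC_v(g)$ be the sum of $g_{v_2}\cdots g_{v_\ell}$ over all oriented cycles $v,v_2,\dots,v_\ell$ with $\ell\ge3$.

\begin{lem}[Cycle lemma]\label{lem:cycle}
If $1/g_v+\sum_{u\sim v}g_u+\cC_v(g)\le\lambda$ for every vertex $v$ of $G$, then $\lambda_1(G)<\lambda$.
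\end{lem}
\begin{proof}
We show by induction on $|U|$ that $\lambda-A_U$ is positive definite and that $R^U_{vv}\le g_v$ for all $v\in U$. By the induction hypothesis and the path expansion,
\[
\lambda-\sum_{u,u'\sim v}R^{U\setminus\{v\}}_{uu'}\ge\lambda-\sum_{u\sim v}g_u-\cC_v(g)\ge1/g_v>0 .
\]
The left side is the Schur complement of $\lambda-A_U$ at $v$, so both claims follow.
\end{proof}

Without $\cC_v$, the hypothesis is a local condition, which we can meet once $\lambda$ exceeds $\Lambda_{m/\Delta}$. With the natural weights, the cycles of length $\ell$ have expected total weight about $\Theta(\lambda)^\ell$. This explains the two terms in Theorem~\ref{thm:graph}. Because the cycles are self-avoiding, the long ones are controlled by a first-moment calculation alone.

\subsection{Plan of the paper}
Section~\ref{sec:det} contains deterministic bounds, and Section~\ref{sec:struct} the properties of the random models that we need. Section~\ref{sec:prune} develops the pruning procedure and proves Theorem~\ref{thm:tree}. The other three theorems are proved in Section~\ref{sec:end}. We write whp for ``with probability tending to one'', and we pass to subsequences freely when splitting into cases.

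\section{\bf Deterministic bounds}\label{sec:det}

We use three standard facts.
\begin{enumerate}
\item[\bf F1] A rooted forest with at most $c$ children per vertex has $\lambda_1\le2\sqrt c$. Indeed, its adjacency matrix is $P+P^{\mathsf T}$ with $\|P\|^2\le c$.
\item[\bf F2] If some homomorphism $S\to G$ is injective on each neighbourhood, then $\lambda_1(S)\le\lambda_1(G)$. Indeed, the walks from a given vertex are mapped injectively.
\item[\bf F3] Attaching a leaf to a tree raises $\lambda_1^2$ by at most one. Indeed, $\lambda_1^2=\|BB^{\mathsf T}\|$ for the biadjacency matrix $B$, and the leaf adds a unit column to $B$.
\end{enumerate}

\subsection{A recursion on trees}
For a rooted tree and $z>0$, define, starting from the leaves,
\[
y_v=\sum_{u\text{ child of }v}x_u,\qquad x_u=\frac z{z-y_u}.
\]
Here $y_v$ is defined as long as $y_u<z$ for all strict descendants $u$ of $v$. Where it is defined, $y_v$ is nonincreasing in $z$. The numbers $(z-y_v)/\sqrt z$ are the pivots when $\sqrt z-A$ is eliminated from the leaves upwards (compare \cite{JT}). Hence
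\begin{equation}\label{eq:pivot}
\lambda_1^2<z\quad\Longleftrightarrow\quad\text{every $y_v$ is defined and less than $z$.}
\end{equation}

Write $c_v$ for the number of children of $v$ and $\Sigma_v$ for its number of grandchildren, and let $D=\max_vc_v$.

\begin{prop}\label{prop:isolated}
For all $\eps,\eta\in(0,1)$ there is $\delta>0$ with the following property. In a rooted tree $T$ with $D\ge1$, call $v$ \emph{heavy} if $c_v\ge\delta D$ and \emph{giant} if $c_v\ge(1-\eta)D$. Suppose that
\begin{enumerate}
\item[\bf R1] each vertex has at most $\delta\sqrt D$ heavy vertices among its children and grandchildren;
\item[\bf R2] no two giants are adjacent.
\end{enumerate}
Then
\[
\max_{v\ \mathrm{giant}}\Big(c_v+\frac{\Sigma_v}D\Big)\le\lambda_1(T)^2<\max_{v\ \mathrm{giant}}\Big(c_v+(1+\eps)\frac{\Sigma_v}D\Big)+\eps\sqrt D .
\]
\end{prop}
\begin{proof}
The lower bound follows from $\lambda_1^2\ge(A^4)_{vv}/(A^2)_{vv}$ in the subtree of descendants of $v$.

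Let $z$ be the claimed upper bound and let $s=\eps\sqrt D/2$, so that $D+2s\le z\le4D$. We take $\delta<1-\eta$ small, and $C$ denotes constants that depend only on $\eps$ and $\eta$. By \eqref{eq:pivot}, it suffices to prove by induction from the leaves that
\[
y_v\le z-s\quad\text{and}\quad y_v\le c_v+\eta D/2 .
\]
Assume both bounds for the strict descendants $u$ of $v$. Then $x_u\le z/s\le C\sqrt D$ for all of them, and $x_u\le2/\eta$ if $u$ is not a giant. If $u$ is not heavy, then {\bf R1} gives $y_u\le\delta D\cdot2/\eta+\delta\sqrt D\cdot C\sqrt D$, and so $x_u\le1+C\delta$.

Using {\bf R1} again, $y_v\le(1+C\delta)c_v+C\delta D$. This gives the second bound. If $v$ is not a giant, it also gives the first.

Let $v$ be a giant. By {\bf R1} and {\bf R2}, its heavy children contribute at most $C\delta\sqrt D$ to $y_v$. Each other child has $x_u-1=x_uy_u/z\le(1+C\delta)y_u/D$. By {\bf R1}, the sum of $y_u$ over these children is at most $(1+C\delta)\Sigma_v+C\delta D$. Hence
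\[
y_v\le c_v+(1+C\delta)\Sigma_v/D+C\delta\sqrt D\le z-s.\qedhere
\]
\end{proof}

\subsection{Weights from balls}
The next lemma supplies weights for Lemma~\ref{lem:cycle}. It compares a ball with its unravelling, as in \cite{Jiang}.

\begin{lem}\label{lem:balls}
Let $G$ have maximum degree at most $\lambda^2$. Suppose that every ball of radius $k$ induces a graph with $\lambda_1\le(1-\alpha)\lambda$, where $\alpha>0$. Then there are weights $0<h_v\le1/(\alpha\lambda)$ such that, for all $v$,
\[
\frac1{h_v}+\sum_{u\sim v}h_u\le\lambda+\frac\lambda k+\frac1{\alpha^3\lambda}.
\]
\end{lem}
\begin{proof}
For $0\le j\le k$, consider the tree of non-backtracking walks of length at most $j$ from $v$. By {\bf F2}, this tree and all its subtrees have resolvents at $\lambda$ of norm at most $1/(\alpha\lambda)$. Let $h^j_v$ be the diagonal entry of its resolvent at the root. For $u\sim v$, let $h^j_{v|u}$ be the same entry after the branch through $u$ has been deleted. By \eqref{eq:saw},
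\[
\frac1{h^{j+1}_v}=\lambda-\sum_{u\sim v}h^j_{u|v},\qquad 0\le\frac1{h^j_{u|v}}-\frac1{h^j_u}\le\frac1{\alpha\lambda}.
\]
Thus $h^j_u-h^j_{u|v}\le(\alpha\lambda)^{-3}$, and $1/h_v^{j+1}+\sum_{u\sim v}h^j_u\le\lambda+1/(\alpha^3\lambda)$ for $j<k$. Put $h=\frac1k\sum_{j<k}h^j$. By convexity and $h^0_v=1/\lambda$, we have $1/h_v\le\lambda/k+\frac1k\sum_{j<k}1/h_v^{j+1}$. Averaging the previous inequality over $j<k$ completes the proof.
\end{proof}

\section{\bf Structural properties}\label{sec:struct}

We treat the two models together. In the \emph{tree model}, $\G=\T_\dd$ and $N=n$. In the \emph{graph model}, $\G=\G_\dd$, $N=m/\Delta$ and $\Delta^2=o(m)$. In both cases we write $\Lambda=\Lambda_N$.

\subsection{Exposing edges}
In the graph model, give each vertex $v$ a set of $d_v$ numbered \emph{ports}, and assign its edges to them uniformly at random. The result is uniform among the pairings of ports that form a simple graph. In the tree model, root the tree at a fixed leaf $o$. Give each $v\ne o$ a set of $d_v-1$ ports, and assign its children to them uniformly at random. To \emph{expose} a port is to reveal where it leads.

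The following estimates are standard; the switching argument goes back to McKay \cite{McKay}.

\begin{lem}\label{lem:expose}
Condition on the outcomes of $t$ exposures.
\begin{enumerate}
\item[(i)] In the tree model, an unexposed port leads to a uniformly random one of the $n-2-t$ vertices other than $o$ that have no exposed parent and lie outside the exposed component of the port.
\item[(ii)] In the graph model, let $t=o(m)$, and let $p,p'$ be distinct unexposed ports at vertices $u,v$. They are paired with probability at most $(1+o(1))/m$. If $u\ne v$ and no exposed edge joins them, the probability is $(1+o(1))/m$. The errors depend only on $(t+\Delta^2)/m$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By Pr\"ufer's formula there are $(n-2)!$ configurations. Contracting $t$ edges that form a forest gives an instance of the same problem with $t$ fewer vertices. So there are $(n-2-t)!$ completions, whatever the forest.

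(ii) In a pairing that contains $pp'$, choose another unexposed pair $\bar p\bar p'$, with an order, and switch to $p\bar p$ and $p'\bar p'$. At least $m-2t-O(\Delta^2)$ choices keep the graph simple, and the result determines the original pairing. This proves the upper bound.

Conversely, let $\bar p,\bar p'$ be the partners of $p,p'$, at vertices $x,x'$. The reverse switch is valid unless $u\sim v$, $x=x'$ or $x\sim x'$. By the upper bound, $u\sim v$ has probability $O(\Delta^2/m)$. The same holds for the other two events, as one sees by exposing $p$, then all ports at $x$, and then $p'$. Each pairing that contains $pp'$ arises from at most $m$ reverse switches, which proves the lower bound.
\end{proof}

We record two consequences. In both models, after $o(m)$ exposures, a port leads to a vertex of degree at least $x$ with probability at most $2n_x/N$. In the graph model, for graphs $\Gamma,\Gamma'$ with $o(m)$ edges,
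\begin{equation}\label{eq:edges}
\Pp\{\Gamma'\subset\G\mid\Gamma\subset\G\}\le\prod_{uv\in E(\Gamma')\setminus E(\Gamma)}(1+o(1))\frac{d_ud_v}m .
\end{equation}

\subsection{Finding a given tree}
A vertex of a rooted tree $S$ is \emph{inner} if it is neither the root nor a leaf. Let $\cost(S)$ be the sum of $\phi(\deg_Sv)$ over the inner vertices. Leaves would contribute nothing, since $\phi(1)=0$.

\begin{lem}\label{lem:embed}
Fix $\delta\in(0,1)$, and let $r\to\infty$ with $r\le\log N$. Let $S$ be a rooted tree with $k$ inner vertices. Suppose that at least $e^r$ vertices of $\G$ have degree greater than that of the root of $S$, and that
\[
\cost(S)\le(1-\delta)r,\qquad k=o(r),\qquad\max_{v\ \mathrm{inner}}\phi(\deg_Sv)=o(\log N).
\]
In the graph model, suppose also that all inner vertices have degree at least $\delta\Delta$. Then $\lambda_1(\G)\ge\lambda_1(S)$ whp.
\end{lem}
\begin{proof}
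Choose $M=\lceil e^{(1-\delta/2)r}\rceil$ \emph{candidates} among the vertices in the hypothesis. Call a vertex \emph{fresh} if it is not a candidate and lies on no exposed edge.

An \emph{attempt} maps the root of $S$ to a candidate that lies on no exposed edge. It then treats the inner vertices $v$ in breadth-first order. For each of them it exposes a new port at the image of the parent of $v$, and requires this port to lead to a fresh vertex of degree at least $\deg_Sv$. The attempt stops at its first failure. After a successful attempt, enough ports remain to accommodate the leaves, and {\bf F2} gives $\lambda_1(\G)\ge\lambda_1(S)$.

An attempt touches at most one other candidate, so we can make $\lfloor M/2\rfloor$ attempts. At any time at most $M(k+1)\le N^{1-\delta/3}$ vertices are not fresh. Each required degree $j$ has $n_j\ge Ne^{-\phi(j)}=N^{1-o(1)}$, so at least $n_j/2$ suitable vertices are fresh. By Lemma~\ref{lem:expose}, in either model, the step succeeds with conditional probability at least $\delta n_j/(4N)\ge(\delta/4)e^{-\phi(j)}$.

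Each attempt therefore succeeds with conditional probability at least $(\delta/4)^ke^{-\cost(S)}\ge e^{-(1-\delta+o(1))r}$. All attempts fail with probability at most $\exp(-e^{(\delta/2-o(1))r})\to0$.
\end{proof}

\subsection{Degrees in Bienaym\'e trees}
Label the vertices of $\T_n$ uniformly at random. Their numbers of children are then independent copies of $\xi$ conditioned to sum to $n-1$. Given these numbers, the tree is uniform; see \cite{Janson}. After a leaf $o$ is attached above the root, we are in the tree model with $N=n+1$. By {\bf F3}, the extra leaf changes $\lambda_1^2$ by at most one, and the same is true of the maximum degree. Let $\bar n_k$ be the number of vertices of $\T_n$ with at least $k$ children.

\begin{lem}\label{lem:counts}
For each $\eps>0$ there is $K$ such that, for large $n$, with probability at least $1-\eps$,
\begin{equation}\label{eq:counts}
K^{-1}ne^{-\psi(k)}-1\le\bar n_k\le Kne^{-\psi(k)}\quad\text{for all }k .
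\end{equation}
\end{lem}
\begin{proof}
By the local central limit theorem, any $n'\le\lceil n/2\rceil$ of the child counts have a bounded density with respect to independent copies of $\xi$. Splitting the vertices into two halves, we may therefore work with $n'\sim n/2$ independent variables. Their counts are $F(e^{-\psi(k)})$, where $F(t)$ is the number of points in $[0,t]$ among $n'$ independent uniform points of $[0,1]$.

The process $F(t)/t$ is a martingale as $t$ decreases, so Doob's inequality gives the upper bound. Chernoff's bound at the points $t=2^jK/n$ shows that $F(t)\ge n't/4$ for all $t\in[K/n,1]$, outside an event whose probability tends to zero as $K\to\infty$. For $e^{-\psi(k)}<K/n$ the lower bound in \eqref{eq:counts} is trivial.
\end{proof}

\section{\bf Pruning}\label{sec:prune}

\subsection{Blocked trees}
Fix $\eps\in(0,1/20]$, and put $\delta=\eps^2$ and $b=\lceil\delta\Delta\rceil$. A rooted tree is \emph{blocked} if, at every vertex, the number of inner children and the number of leaf children are both multiples of $b$.

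\begin{lem}\label{lem:prune}
Let $\Delta$ be large. Let $S$ be a rooted tree with maximum degree at most $\Delta$ and $\lambda_1(S)\ge(1+10\eps)\sqrt\Delta$. Then $S$ has a blocked subtree $S^+$, rooted at its vertex $\rho$ nearest to the root of $S$, in which $\rho$ has at least $b$ inner children. Moreover, deleting any $b$ branches at $\rho$ leaves a tree $S^-$ with
\[
\lambda_1(S^-)\ge(1-5\eps)\lambda_1(S).
\]
\end{lem}
\begin{proof}
Process the vertices from the leaves upwards. At each vertex, delete fewer than $b$ edges to children that have kept a child, and fewer than $b$ edges to the other children, so that both counts become multiples of $b$. By {\bf F1}, the deleted edges have norm at most $2\sqrt{2b}\le3\eps\sqrt\Delta$. Some remaining component, which is blocked, thus has $\lambda_1^2\ge z:=(1-3\eps)^2\lambda_1(S)^2$. Note that $(1-\eps)z>\Delta$.

By \eqref{eq:pivot}, this component has a vertex $\rho$ with $y_\rho>(1-\eps)z$ whose strict descendants all have $y_u\le(1-\eps)z$. Let $S^+$ consist of $\rho$ and its descendants in the component. A leaf contributes $1$ to $y_\rho$, and $y_\rho>\Delta$. So $\rho$ has an inner child, and hence at least $b$ of them.

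Every child contributes at most $1/\eps$ to $y_\rho$. In $S^-$ we therefore have $y_\rho\ge(1-\eps)z-b/\eps\ge(1-3\eps)z$. By \eqref{eq:pivot} and the monotonicity of $y_\rho$ in $z$, it follows that $\lambda_1(S^-)^2\ge(1-3\eps)z$.
\end{proof}

From now on we form $S^-$ by deleting the $b$ most costly branches among those rooted at inner children of $\rho$. There are at most $\Delta$ branches, so
\begin{equation}\label{eq:slack}
\cost(S^-)\le(1-\delta)\cost(S^+),\qquad\max_{v\text{ inner in }S^-}\phi(\deg_{S^-} v)\le\cost(S^+)/b .
\end{equation}

\subsection{The largest eigenvalue of a subtree}
Consider the condition
\begin{equation}\label{eq:H}
n_{u\Delta}=o(N)\quad\text{for every fixed }u>0 .
\end{equation}
In the tree model it always holds, since $n_{u\Delta}/N\le2/(u\Delta)$. In the graph model it holds if $\td=o(\Delta)$, since $n_{u\Delta}/N\le\td/(u^2\Delta)$. The next proposition therefore contains Theorem~\ref{thm:tree}.

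\begin{prop}\label{prop:local}
Assume \eqref{eq:H}, in either model. For every $\eps>0$, whp $\lambda_1(\G)\ge(1-\eps)\Lambda$ and every subtree of $\G$ has $\lambda_1\le(1+\eps)\Lambda$.
\end{prop}
\begin{proof}
It suffices to prove this for small $\eps$, with a fixed multiple of $\eps$ in the conclusion. By \eqref{eq:H}, $\phi(b)\to\infty$, and $\phi(j)=\log(N/n_j)$ for $j\ge b$. For a tree $S^+$ as in Lemma~\ref{lem:prune}, let $k\ge b$ be its number of inner vertices, and put
\[
r=\log n_{\deg_{S^+}\rho}=\log N-\phi(\deg_{S^+}\rho).
\]
Then $\cost(S^+)\ge k\phi(b)$, and $S^+$ is affordable exactly when $\cost(S^+)\le r$.

\smallskip\noindent{\bf Lower bound.}
Take an affordable $S$ with $\lambda_1(S)\ge(1-\eps)\Lambda$. Since $\lambda_1(\G)\ge\sqrt\Delta$, we may assume that $\lambda_1(S)\ge(1+10\eps)\sqrt\Delta$. Root $S$ anywhere and apply Lemma~\ref{lem:prune}. Subtrees of affordable trees are affordable, so $k\phi(b)\le\cost(S^+)\le r\le\log N$. Hence $r\to\infty$ and $k=o(r)$. By \eqref{eq:slack}, Lemma~\ref{lem:embed} applies to $S^-$. It gives $\lambda_1(\G)\ge(1-6\eps)\Lambda$ whp.

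\smallskip\noindent{\bf Upper bound.}
Suppose that a subtree $S$ of $\G$ has $\lambda_1(S)\ge(1+10\eps)\Lambda$. In the tree model we take $S=\G$, rooted at $o$; in the graph model we root $S$ anywhere. Lemma~\ref{lem:prune} gives $\lambda_1(S^-)>\Lambda$, so $S^-$ is not affordable. Its root has smaller degree than in $S^+$, so $\cost(S^-)>r$. By \eqref{eq:slack},
\begin{equation}\label{eq:bad}
r<(1-\delta)\cost(S^+).
\end{equation}

The \emph{plan} of $S^+$ lists the root and the inner vertices in depth-first order. For each of them it records the number of leaf children and the set of port numbers that lead to inner children. The plan determines $S^+$ up to isomorphism. At most $k/b$ of the port sets are nonempty, so the number of plans with $k$ inner vertices is at most
\[
(1+1/\delta)^{k+1}\,2^{k+1}\,2^{\Delta k/b}\le K^k,\qquad K=K(\delta).
\]
Only plans with $k\le n_b=o(m)$ can occur. Fix one, together with one of the $e^r$ possible positions of its root, and expose the specified ports in order. Each must lead to a new vertex of at least the required degree $j$. This has conditional probability at most $2e^{-\phi(j)}$. A plan that satisfies \eqref{eq:bad} therefore occurs with probability at most
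\[
e^r\,2^ke^{-\cost(S^+)}\le2^ke^{-\delta\cost(S^+)}\le2^ke^{-\delta k\phi(b)}.
\]
Finally, $\sum_{k\ge1}(2Ke^{-\delta\phi(b)})^k\to0$.
\end{proof}

\subsection{Evaluating $\Lambda$}
\begin{lem}\label{lem:jacobi}
Let $q\in[0,1]$.
\begin{enumerate}
\item[(i)] If $\Delta^j\phi(u\Delta)/\log N\to\infty$ for all $j\ge1$ and $u>q^j$, then $\limsup\Lambda/\sqrt\Delta\le\|J_q\|$.
\item[(ii)] If $\Delta^j\phi(u\Delta)/\log N\to0$ for all $j\ge0$ and $0<u<q^j$, then $\liminf\Lambda/\sqrt\Delta\ge\|J_q\|$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider a finite tree in which every vertex at depth $j$ has $k_j$ children. Its Perron vector is radial, so its top eigenvalue is the norm of the Jacobi matrix with off-diagonal entries $\sqrt{k_j}$.

For (ii), fix $k$ and $\eps$, and take such a tree of height at most $k$ with $k_j=\lfloor(1-\eps)q^j\Delta\rfloor$. It is affordable for large $\Delta$. Now let $\eps\to0$ and $k\to\infty$.

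For (i), fix $k,\eps,\delta$ and put $b=\lceil\delta\Delta\rceil$. Let $S$ be affordable, and root it anywhere. For $1\le j\le k$, let $V_j$ be its set of vertices of degree at least $(q^j+\eps)\Delta$. Then $|V_j|\le\log N/\phi((q^j+\eps)\Delta)=o(\Delta^j)$.

For each $j\le k$ and each vertex, delete the edges to the $b$ children whose subtrees in $S$ contain the most vertices of $V_j$ (or to all children, if there are fewer). By {\bf F1}, this lowers $\lambda_1$ by at most $2\sqrt{kb}$. Along each surviving edge, the number of vertices of $V_j$ in the subtree drops by a factor of at least $b$. As $|V_j|<b^j$, no vertex of $V_j$ has depth $j$ or more in its component. Each component is therefore contained in a tree as above with $k_j\le(q^{\min(j,k)}+\eps)\Delta$. Let $\delta\to0$, then $\eps\to0$, and then $k\to\infty$.
\end{proof}

In the tree model $\phi(u\Delta)\ge\log\Delta-O(1)$. In the graph model $\phi(u\Delta)\ge\frac12\log\Delta-O(1)$ if $\td=O(\sqrt\Delta)$, while $\Lambda=o(\lambda_*)$ if $\td/\sqrt\Delta\to\infty$. Part (i) with $q=0$ thus gives the simplified formulas stated in the introduction for $\Delta\log\Delta\gg\log m$.

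\section{\bf Completing the proofs}\label{sec:end}

\subsection{Graphs}
In this subsection we work in the graph model. We fix a small $\eps>0$, and $C$ denotes constants that depend only on $\eps$. For $\lambda\ge(1+\eps)\sqrt\Delta$, put
\[
w_v=\frac\lambda{\lambda^2-d_v}\in\Big[\frac1\lambda,\frac C\lambda\Big],\qquad\theta=\Theta(\lambda)=\frac1m\sum_vd_v^2w_v .
\]
Note that $\lambda\Theta(\lambda)$ is decreasing in $\lambda$.

An \emph{ear} of a subgraph $\Gamma$ is a path whose ends lie on $\Gamma$ and whose other vertices and edges do not; its two ends may coincide. Summing $\prod d_ud_v/m$ over the ears with given ends and $j$ interior vertices gives at most $(\Delta^2/m)\td^{\,j}$. If the interior vertices carry the weights $w$, the sum is at most $(\Delta^2/m)\theta^j$.

\begin{proof}[Proof of Theorem~\ref{thm:graph}: lower bound]
If $\td/\sqrt\Delta\to\infty$, then $\Lambda=o(\lambda_*)$. If this ratio is bounded, Proposition~\ref{prop:local} gives $\lambda_1\ge(1-\eps)\Lambda$ whp. It remains to show that $\lambda_1\ge(1-\eps)\lambda$ whp, where $\lambda=(1-\eps)\lambda_*$.

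Since $\lambda_1\ge\sqrt\Delta$, we may assume that $\lambda\ge(1+\eps)\sqrt\Delta$. Then $(1-\eps)^{-1}\le\theta\le C$. Fix $\ell\ge2$ with $(1-\eps)^{1-\ell}>2/\eps$, and let
\[
Z=\sum_{\text{paths }v_1,\dots,v_\ell\text{ in }\G}d_{v_1}d_{v_\ell}\prod_{i=1}^\ell w_{v_i}.
\]
By Lemma~\ref{lem:expose}, a given path is present with probability
\[
(1+o(1))\,m^{1-\ell}d_{v_1}d_{v_\ell}\prod_{1<i<\ell}d_{v_i}(d_{v_i}-1).
\]
Since $\frac1m\sum_vd_vw_v\to0$ and $\max_vd_v^2w_v/m\to0$, it follows that $\E Z=(1+o(1))m\theta^\ell$.

By \eqref{eq:edges}, pairs of disjoint paths contribute at most $(1+o(1))(m\theta^\ell)^2$ to $\E Z^2$. Now condition on the presence of one path $\Gamma$. A path that meets $\Gamma$ consists of edges of $\Gamma$, ears, and two possibly trivial end pieces, arranged in one of $O(1)$ ways. In the bound given by \eqref{eq:edges}, each ear contributes a factor $O(1)$. An end piece with $j\ge0$ vertices off $\Gamma$ contributes $O(\Delta\theta^j)$, including the degree factor at its end. Intersecting pairs thus contribute $O(\Delta^2)\E Z=o(m^2)$. By Chebyshev's inequality, $Z=(1+o(1))m\theta^\ell$ whp.

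Suppose that $\lambda_1<(1-\eps)\lambda$, and let $R=(\lambda-A)^{-1}$. Then
\[
\langle\dd,R\dd\rangle\le\frac{m\td}{\eps\lambda}\le\frac{m\theta}\eps .
\]
On the other hand, if $U$ omits at most $\ell$ vertices, the first identity in \eqref{eq:saw} gives $1/R^U_{vv}\le\lambda-(d_v-\ell)/\lambda$. Hence $R^U_{vv}\ge(1-o(1))w_v$, and the second identity gives $\langle\dd,R\dd\rangle\ge(1-o(1))Z$. By the choice of $\ell$, these bounds are whp incompatible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}: upper bound]
Now let $\lambda=(1+\eps)\max\{\Lambda,\lambda_*\}$, so that $\theta\le(1+\eps)^{-1}$ and $\td\le\lambda$. We will choose a small $\delta>0$ depending on $\eps$. Call $v$ a \emph{hub} if $d_v\ge\delta\lambda^2$, and \emph{crowded} if it has at least $\delta\lambda^2$ neighbours that are hubs. Crowded vertices are themselves hubs.

\smallskip\noindent{\bf Step 1: crowded vertices are rare.}
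Let $\Gamma$ be a path or cycle with $O(\log m)$ vertices, and let $X$ be a set of its vertices. We claim that, for large $\Delta$,
\begin{equation}\label{eq:crowded}
\Pp\{\text{all vertices of $X$ are crowded}\mid\Gamma\subset\G\}\le e^{-2\Delta|X|}.
\end{equation}
Expose the remaining ports at $X$. There are at most $\Delta|X|=o(m)$ of them. At most $m\td/(\delta\lambda^2)\le m/(\delta\lambda)$ ports belong to hubs, so each exposure finds a hub with conditional probability at most $2/(\delta\lambda)$. If all of $X$ is crowded, at least $|X|(\delta\Delta-2)/2\ge|X|\delta\Delta/3$ exposures do so. The probability is therefore at most $\big(2^\Delta(2/(\delta\lambda))^{\delta\Delta/3}\big)^{|X|}$. As $\lambda\to\infty$, this proves \eqref{eq:crowded}.

\smallskip\noindent{\bf Step 2: the weights.}
We show that whp there are weights $0<g_v\le C/\lambda$, with $g_v\le w_v$ unless $v$ is crowded, such that
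\begin{equation}\label{eq:super}
\frac1{g_v}+\sum_{u\sim v}g_u\le(1+\eps)\lambda\quad\text{for all }v .
\end{equation}
For any weights that obey these two upper bounds, \eqref{eq:super} holds at each uncrowded $v$ with $g_v=w_v$. Indeed, the left side then equals $\lambda+\sum_{u\sim v}(g_u-1/\lambda)$. A neighbour that is not a hub contributes at most $Cd_u/\lambda^3\le C\delta/\lambda$, and the hubs contribute at most $\delta\lambda^2\cdot C/\lambda$ in total. The left side is thus at most $(1+C\delta)\lambda$, and we fix $\delta$ with $C\delta\le\eps$.

If no vertex is crowded we may therefore take $g=w$. This covers the case in which there are no hubs and, by \eqref{eq:crowded} for single vertices, the case $\Delta\ge\log m$.

In the remaining case, $\td\le\lambda\le\sqrt{\Delta/\delta}$ and $\Delta<\log m$. By Proposition~\ref{prop:local}, whp every subtree has $\lambda_1\le(1+\eps/3)\Lambda$. Let $k=\lceil2/\eps\rceil$. A ball of radius $k$ with two cycles contains a subgraph with $j\le4k+1$ vertices and $j+1$ edges. By \eqref{eq:edges}, the expected number of such subgraphs is $O(\Delta^{8k+4}/m)=o(1)$. So whp each such ball is a tree plus at most one edge, and has
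\[
\lambda_1\le(1+\eps/3)\Lambda+1\le(1-\eps/4)\lambda .
\]
Lemma~\ref{lem:balls} now gives weights $h_v\le4/(\eps\lambda)$ that satisfy \eqref{eq:super}. Put $g_v=h_v$ if $v$ is crowded, and $g_v=\min\{h_v,w_v\}$ otherwise. Where $g_v=h_v$, \eqref{eq:super} holds because $g\le h$. Every other vertex is uncrowded with $g_v=w_v$, and was handled above.

\smallskip\noindent{\bf Step 3: long cycles.}
Let $\bar g_v=w_v(1+C\mathbf 1_{\{v\text{ crowded}\}})$, with $C$ large enough that $\bar g\ge g$. Give a path or cycle the weight $\prod\bar g_v$, taken over all its vertices. Fix $\theta_1$ with $(1+\eps)^{-1}<\theta_1<1$, and let $L=\lceil4\log m/\log(1/\theta_1)\rceil$. If $\Gamma$ has $\ell\le L$ vertices, then expanding the product and using \eqref{eq:crowded} gives
\[
\E\Big[\prod_{v\in\Gamma}\bar g_v\ \Big|\ \Gamma\subset\G\Big]\le(1+Ce^{-2\Delta})^\ell\prod_{v\in\Gamma}w_v .
\]
By \eqref{eq:edges}, the oriented paths with $\ell\le L$ vertices have expected total weight at most $m\theta_1^\ell$. For rooted oriented cycles of length $\ell\le L$, the corresponding bound is $\theta_1^\ell$.

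Let $Q$ be the total weight of the paths with exactly $L$ vertices, and $Q'$ that of the shorter paths. By Markov's inequality, whp $Q\le m^{-2}$ and $Q'\le m^{3/2}$. Cutting into blocks of $L$ vertices shows that the paths with at least $L$ vertices have total weight at most $(1+Q')\sum_{j\ge1}Q^j=o(1)$. So whp the cycles of length greater than $L$ contribute $o(1)$ to every $\cC_v(g)$.

Next fix $\ell_0$. Since $\bar g_v\ge1/\lambda$, the cycles with $\ell_0<\ell\le L$ contribute at most $C\lambda\theta_1^{\ell_0}$ to $\sum_v\cC_v(\bar g)$ in expectation. Their contribution exceeds $\eps\lambda/2$ with probability at most $C\theta_1^{\ell_0}$.

\smallskip\noindent{\bf Step 4: short cycles.}
Fix $3\le\ell\le\ell_0$, and let $Y_v$ be the number of oriented $\ell$-cycles through $v$. By \eqref{eq:edges}, $\E\sum_vY_v=O(\td^{\,\ell})=O(\lambda^\ell)$. Condition on one such cycle $\Gamma$. Any $\ell$-cycle through $v$ consists of edges of $\Gamma$ and ears, and has at most $\ell-1$ vertices off $\Gamma$. Hence $\E[Y_v\mid\Gamma\subset\G]=O(\lambda^{\ell-1})$, and so $\E\sum_vY_v^2=O(\lambda^{2\ell-1})$.

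It follows that whp $\max_vY_v\le\lambda^{\ell-1/4}$. These cycles then contribute at most $(C/\lambda)^{\ell-1}\lambda^{\ell-1/4}=o(\lambda)$ to each $\cC_v(g)$.

\smallskip
Since $\ell_0$ is arbitrary, Steps 3 and 4 show that whp $\max_v\cC_v(g)\le\eps\lambda$. By \eqref{eq:super} and Lemma~\ref{lem:cycle}, whp $\lambda_1(\G)<(1+2\eps)\lambda$.
\end{proof}

\subsection{Bienaym\'e trees}
By Lemma~\ref{lem:counts}, we may condition on child counts $(c_v)$ that satisfy \eqref{eq:counts} with a fixed $K$. Let $D=\max_vc_v$. From $\bar n_D\ge1$ and $\bar n_{D+1}=0$ we get
\begin{equation}\label{eq:D}
\psi(D)\le\log n+\log K,\qquad\psi(D+1)\ge\log n-\log K .
\end{equation}
Thus $D\to\infty$. Finite variance gives $e^{-\psi(k)}=o(k^{-2})$, so $D=o(\sqrt n)$. In the associated tree model $\Delta=D+1$, and for $x>1$,
\begin{equation}\label{eq:phi}
\phi(x)\ge\psi(x-1)-O(1),\quad\text{with }\phi(x)=\psi(x-1)+O(1)\text{ if }\psi(x-1)\le\tfrac12\log n .
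\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Let $0<u<1$. If $\beta<\infty$, the hypothesis, \eqref{eq:D} and the monotonicity of $\psi$ give
\[
\psi(u\Delta-1)=\Delta^{\beta\log u+o(1)}\log n .
\]
For $0<\beta<\infty$, \eqref{eq:phi} then yields $\Delta^j\phi(u\Delta)/\log N=\Delta^{j+\beta\log u+o(1)}$. Both parts of Lemma~\ref{lem:jacobi} apply with $q=e^{-1/\beta}$.

For $\beta=0$, part (i) applies with $q=0$, and $\Lambda\ge\sqrt\Delta$. For $\beta=\infty$, we have $\psi(u\Delta)\le\Delta^{-j}\log n$ eventually, for every $j$. So part (ii) applies with $q=1$, and $\Lambda\le2\sqrt\Delta$. In all cases $\Lambda/\sqrt\Delta\to\|J_q\|$, and Theorem~\ref{thm:tree} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
The hypothesis says that $\psi(k+1)/\psi(k)=1+(\gamma+o(1))/k$. Hence $\psi(k)/\psi(l)=(k/l)^{\gamma+o(1)}$ as $\min(k,l)\to\infty$. By \eqref{eq:counts} and \eqref{eq:D}, it follows that $\psi(D)\sim\log n$ and $\bar n_{uD}\le n^{1-u^\gamma+o(1)}$ for fixed $u\in(0,1)$. Fix $\eps\in(0,1)$, choose $\eta\in(0,1)$ with $(1-\eta)^\gamma\ge0.9$, and take $\delta$ from Proposition~\ref{prop:isolated}.

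\smallskip\noindent{\bf Step 1: R1 and R2 hold whp.}
There are at most $n^{0.1+o(1)}$ giants. By Lemma~\ref{lem:expose}, two of them are adjacent with probability at most $n^{0.2+o(1)}D/(n-1)\to0$. This gives {\bf R2}.

If $D>n^{1/4}$, then $\gamma=0$, and there are only $n^{o(1)}=o(\sqrt D)$ heavy vertices in all. Otherwise, the children and grandchildren of a vertex are found by at most $2D^2=o(n)$ exposures. Each finds a heavy vertex with conditional probability at most $p=n^{-\delta^\gamma+o(1)}$. We have $2D^2p\le n^{-c}$ for some $c>0$: this is clear for $\gamma=0$, and for $\gamma>0$ it holds because $D=(\log n)^{O(1)}$. By a union bound, whp no vertex has more than $2/c$ heavy children and grandchildren. This gives {\bf R1}.

\smallskip\noindent{\bf Step 2: a general upper bound.}
Let $\kappa$ be the largest value of $\psi(k+1)-\psi(k)$ for $(1-\eta)D\le k\le D$, so that $\kappa=O(\psi(D)/D)$. Put
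\[
\tau=\max\{\kappa,1\},\qquad t=\frac{(1+\eps)\tau}D,\qquad M=\frac1n\sum_ve^{tc_v},\qquad s=(1+\eps)\frac{\log M}t+\eps\sqrt D .
\]
By Lemma~\ref{lem:expose}(i), the children of $v$ form a sample without replacement from the other $n-1$ vertices. Hoeffding \cite[Theorem 4]{Hoeffding} showed that the expectation of a convex function of a sample sum is at most its value for sampling with replacement. Hence
\[
\E e^{t\Sigma_v}\le\Big(\frac{nM}{n-1}\Big)^D\le eM^D .
\]
By \eqref{eq:counts} and \eqref{eq:D}, at most $K^2e^{\kappa(j+1)}$ giants have $c_v=D-j$. The probability that some giant has $c_v+(1+\eps)\Sigma_v/D>D+s$ is thus at most
\[
\sum_{j=0}^DK^2e^{\kappa(j+1)}\,e^{-\tau(s+j)}\,eM^D\le eK^2(D+1)\,e^{-\tau(\eps\sqrt D-1)}\to0 .
\]
By Proposition~\ref{prop:isolated}, whp
\begin{equation}\label{eq:mgf}
\lambda_1(\T_n)^2\le D+(1+\eps)\frac{\log M}t+2\eps\sqrt D .
\end{equation}

\smallskip\noindent{\bf Step 3: the case $\gamma<3$.}
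Choose $\alpha\in(0,1/2)$ with $(1-\alpha)(\gamma-1)<1$, and let $k_0=\lceil D^\alpha\rceil$. Uniformly for $k_0\le k\le D$,
\[
\frac{tk}{\psi(k)}=O\Big(\frac1{\psi(k)}+\frac1D\Big(\frac Dk\Big)^{\gamma-1+o(1)}\Big)=o(1).
\]
Summation by parts and \eqref{eq:counts} give
\[
M\le e^{tk_0}+Kt\sum_{k_0<k\le D}e^{tk-\psi(k)}\le e^{tk_0}+Kt\sum_ke^{-2\psi(k)/3}=e^{tk_0}+O(t),
\]
where the last sum converges because $e^{-\psi(k)}=O(k^{-2})$. Hence $t^{-1}\log M\le k_0+O(1)=o(\sqrt D)$. Together with \eqref{eq:mgf} and $\lambda_1^2\ge D$, this proves (i).

\smallskip\noindent{\bf Step 4: the case $\gamma\ge3$.}
Let $\sigma=D^{(\gamma-2)/(\gamma-1)}$, so that $\sqrt D\le\sigma=o(D)$. Now $t\sim(1+\eps)a\gamma D^{\gamma-2}$ and $M\le K\sum_ke^{tk-\psi(k)}$. Maximizing $tk-ak^\gamma$ over $k$ gives, for large $n$,
\[
\frac{\log M}t\le(1+o(1))\Big(1-\frac1\gamma\Big)\Big(\frac t{a\gamma}\Big)^{1/(\gamma-1)}\le(1+\eps)\Big(1-\frac1\gamma\Big)\sigma .
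\]
By \eqref{eq:mgf}, whp $\lambda_1^2\le D+(1-1/\gamma+O(\eps))\sigma$.

For the lower bound, let $j=\lceil(1+\eps)\sigma/\gamma\rceil$. Let $S$ be the tree whose root has $D-j$ children, each of which has $\lfloor\sigma\rfloor$ children. Then $\lambda_1(S)^2=D-j+\lfloor\sigma\rfloor$. By \eqref{eq:phi},
\[
\cost(S)\le(1+o(1))aD\sigma^\gamma=(1+o(1))aD^{\gamma-1}\sigma .
\]
By \eqref{eq:counts} and \eqref{eq:D},
\[
r:=\log\bar n_{D-j}\ge\psi(D)-\psi(D-j)-O(1)=(1+\eps+o(1))aD^{\gamma-1}\sigma .
\]
The tree $S$ has at most $D=o(r)$ inner vertices, each of cost $O(\sigma^\gamma)=o(\log n)$. Lemma~\ref{lem:embed} and {\bf F3} therefore give $\lambda_1(\T_n)^2\ge D+(1-1/\gamma-O(\eps))\sigma$ whp.

Since $\eps$ is arbitrary, $(\lambda_1(\T_n)^2-\Delta_n)/\sigma\to1-1/\gamma$ in probability. Dividing by $\lambda_1(\T_n)+\sqrt{\Delta_n}\sim2\sqrt D$ proves (ii).
\end{proof}

\begin{thebibliography}{99}\small
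\bibitem{AAT} R. Abou-Chacra, P. W. Anderson and D. J. Thouless, A selfconsistent theory of localization, \emph{J. Phys. C} 6 (1973), 1734--1752.
\bibitem{ALO} L. Addario-Berry, G. Lugosi and R. I. Oliveira, The top eigenvalue of uniformly random trees, arXiv:2403.08443.
\bibitem{ADK} J. Alt, R. Ducatez and A. Knowles, Extremal eigenvalues of critical Erd\H os--R\'enyi graphs, \emph{Ann. Probab.} 49 (2021), 1347--1401.
\bibitem{BBK} F. Benaych-Georges, C. Bordenave and A. Knowles, Largest eigenvalues of sparse inhomogeneous Erd\H os--R\'enyi graphs, \emph{Ann. Probab.} 47 (2019), 1653--1676.
\bibitem{BES} S. Bhamidi, S. N. Evans and A. Sen, Spectra of large random trees, \emph{J. Theoret. Probab.} 25 (2012), 613--654.
\bibitem{BK} T. Buc-d'Alch\'e and A. Knowles, Semilocalization for inhomogeneous random graphs, arXiv:2604.11682.
\bibitem{CLV} F. Chung, L. Lu and V. Vu, Eigenvalues of random power law graphs, \emph{Ann. Comb.} 7 (2003), 21--33.
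\bibitem{DGHH} P. Dionigi, D. Garlaschelli, R. S. Hazra and F. den Hollander, Largest eigenvalue of the configuration model and breaking of ensemble equivalence, arXiv:2312.07812.
\bibitem{HM} E. Hiesmayr and T. McKenzie, The spectral edge of constant degree Erd\H os--R\'enyi graphs, \emph{Random Structures Algorithms} (2025).
\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{JT} D. P. Jacobs and V. Trevisan, Locating the eigenvalues of trees, \emph{Linear Algebra Appl.} 434 (2011), 81--88.
\bibitem{Janson} S. Janson, Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation, \emph{Probab. Surv.} 9 (2012), 103--252.
\bibitem{Jiang} Z. Jiang, On spectral radii of unraveled balls, arXiv:1710.06719.
\bibitem{KS} M. Krivelevich and B. Sudakov, The largest eigenvalue of sparse random graphs, \emph{Combin. Probab. Comput.} 12 (2003), 61--72.
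\bibitem{McKay} B. D. McKay, Subgraphs of random graphs with specified degrees, \emph{Congr. Numer.} 33 (1981), 213--223.
\bibitem{NN} R. R. Nadakuditi and M. E. J. Newman, Spectra of random graphs with arbitrary expected degrees, \emph{Phys. Rev. E} 87 (2013), 012803.
\end{thebibliography}
\end{document}
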